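\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\calL{\mathcal{L}}
\def\calH{\mathcal{H}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Uniqueness and Critical Wavenumber of Rolls in a\\ Swift-Hohenberg Equation with Non-smooth Nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the one-dimensional Swift-Hohenberg equation with nonlinearity $\nu|u|^\alpha-u^3$ at and near $\alpha=1$, where the zero state has no linearisation. For $\alpha=1$, Masur and Rademacher located the bifurcation of $2\pi$-periodic rolls rigorously for small $\nu$ and numerically otherwise. We prove for every $\nu>0$ that this bifurcation point is unique and negative, and that the bifurcation is supercritical. The bifurcating roll is the only non-zero steady state of its period for bifurcation parameters $\mu<1-\nu$. We then determine the exact instability threshold on the real line by an identity built from an explicit roll. The critical wavenumber is not $1$, as computations had suggested, but lies in $(2/\sqrt5,1)$, and both bounds are sharp. No localised state is stable. For $\alpha$ slightly above $1$ we show that the roll branch has exactly one fold and one Maxwell point in any range $\mu\le\bar\mu$ with $\bar\mu$ between the bifurcation point and $1-\nu$, and we give their expansions.
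\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the onset of patterns in
\begin{equation}\label{SH}
\partial_t u=-(1+\partial_x^2)^2u+\mu u+\nu|u|^\alpha-u^3,\qquad \alpha\in[1,2],
\end{equation}
where $u(x,t)\in\R$, $x\in\R$, $\nu>0$ is fixed and $\mu$ is the bifurcation parameter. For $\alpha=2$ this is the quadratic-cubic Swift-Hohenberg equation, in which subcritical rolls give rise to localised states and homoclinic snaking \cite{WC99,BK06}. Masur and Rademacher \cite{MR26} introduced the range $\alpha<2$ as a model for non-smooth terms such as drag laws. They proved that for $\alpha\in(1,2)$ rolls bifurcate subcritically from $\mu=0$.

Much less is known at $\alpha=1$. It is shown in \cite{MR26} that the zero state attracts for $\mu\le-\nu$ and is unstable for $\mu>0$. The bifurcation point $\mu^*(\nu)$ of symmetric $2\pi$-periodic rolls is characterised by two transcendental equations, which are solved locally for small $\nu$ \cite[Theorem 3.10]{MR26}. For general $\nu$, the questions left open in \cite[\S5]{MR26} are whether $\mu^*$ is unique and negative, whether the bifurcation is supercritical, and why the computations select the wavenumber $1$. The behaviour of folds and of snaking as $\alpha\searrow1$ is studied there numerically.

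\medskip
We answer these questions for all $\nu>0$, without assuming symmetry or small amplitude. The point $\mu^*$ is unique and satisfies $-\nu<\mu^*<\min\{0,1-\nu\}$. There is no non-zero $2\pi$-periodic steady state for $\mu\le\mu^*$, and exactly one, up to translation, for $\mu^*<\mu<1-\nu$ (Theorem~\ref{thm:rolls}). Apart from the sign of the bifurcation point and the shape of the roll, the same holds for all wavenumbers in $[1/\sqrt2,\sqrt2)$.

The question about the wavenumber has an unexpected answer: the $2\pi$-periodic rolls are \emph{never} the first to bifurcate. On the real line the zero state loses stability at some $\mu_c<\mu^*$, to a roll that we give in closed form (Theorem~\ref{thm:crit}). Its wavenumber satisfies
\[
\frac2{\sqrt5}<k_c<1,\qquad k_c=1-\frac{15-\pi^2}{384}\,\nu^2+O(\nu^4)\ \text{ as }\nu\to0,\qquad k_c\to\frac2{\sqrt5}\ \text{ as }\nu\to\infty .
\]
The coefficient of $\nu^2$ is less than $0.014$ in modulus, so the shift is easily missed in computations. For $\mu\le\mu_c$ all bounded solutions decay, and for $\mu>\mu_c$ every localised state is unstable (Theorem~\ref{thm:line}). Thus there is no snaking of stable states at $\alpha=1$.

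For $\alpha$ close to $1$ we extend the local subcriticality result of \cite{MR26} to a count of all $2\pi$-periodic steady states. There is exactly one fold and one Maxwell point, both at a distance of order $(\alpha-1)|\log(\alpha-1)|$ from $\mu^*$ (Theorem~\ref{thm:fold}).

\medskip
At $\alpha=1$ the bifurcation points belong to a Fu\v c\'ik spectrum, and some of our tools come from that field. Rayleigh quotients for positively homogeneous problems are used for Turing systems in \cite{KN18}, and the use of convexity transverse to an eigenspace goes back to \cite{GK81}. Closest to Theorem~\ref{thm:crit} is the work of Form\'ankov\'a Lev\'a, Holubov\'a and Ne\v cesal \cite{FHN24} on travelling waves in an asymmetrically supported beam. Their bound on the wave speed involves a best constant that is equivalent to $\mu_c$. They estimate it from below, improving on \cite{HL23}, derive equations for even periodic eigenfunctions, and conjecture that the constant can be described by a periodic Fu\v c\'ik problem. Corollary~\ref{cor:beam} gives such a description and the exact value. Periodic minimisers of second order functionals on the line are known in other settings \cite{LM89,BCDM04}. Our proof of minimality is a Weierstrass field construction, cf.\ \cite{GH96}, in which the field consists of the multiples of one roll.

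\medskip
In \S\ref{sec:ode} we collect properties of the spatial ODE. Rolls at $\alpha=1$ are treated in \S\ref{sec:fixed} for fixed period and in \S\ref{sec:crit} for arbitrary period, and the fold in \S\ref{sec:fold}. Localised states are the subject of \S\ref{sec:loc}.

\section{Spatial ODE, energy and the homogeneous problem}\label{sec:ode}

Let $\calL=(1+\partial_x^2)^2$ and $u^\pm=\max\{\pm u,0\}$. For periodic functions, $\av{\cdot}$ is the mean over a period and $\|u\|^2=\av{u^2}$. We write $X_k$ for the $2\pi/k$-periodic $H^2$-functions. On $X_k$, equation \eqref{SH} is the $L^2$-gradient flow of the coercive energy
\[
E(u)=\Big\langle \tfrac12(u+u'')^2-\tfrac\mu2u^2-\tfrac{\nu}{\alpha+1}u|u|^\alpha+\tfrac14u^4\Big\rangle .
\]
For $\alpha=1$ we have $E(u)=\frac12Q_\mu(u)+\frac14\av{u^4}$, where
\[
Q_\mu(u)=\av{(u+u'')^2-\mu u^2-\nu u|u|},
\]
and $u=AU$ with $A>0$ is a steady state if and only if
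\begin{equation}\label{scaled}
\calL U=\mu U+\nu|U|-sU^3,\qquad s=A^2 .
\end{equation}
We call \eqref{scaled} with $s=0$ the \emph{homogeneous problem}. If non-zero steady states in $X_k$ tend to zero while $\mu$ converges, then after normalisation a subsequence converges to a non-zero solution of this problem.

Equation \eqref{scaled} has the first integral
\begin{equation}\label{ham}
\calH=U'U'''-\tfrac12U''^2+U'^2+G(U),\qquad G(U)=\tfrac{1-\mu}2U^2-\tfrac\nu2U|U|+\tfrac s4U^4 .
\end{equation}
For a periodic solution, averaging gives $\calH=\av{-\frac32U''^2+U'^2+G}$, and testing \eqref{scaled} with $U$ gives $\av{U''^2-2U'^2+2G+\frac s2U^4}=0$. Hence
\begin{equation}\label{virial}
\calH=-2\av{U''^2-U'^2}-\tfrac s4\av{U^4}.
\end{equation}

Define
\begin{equation}\label{muk}
\mu_k=\mu_k(\nu)=\min\big\{\av{(u+u'')^2-\nu u|u|}:\ u\in X_k,\ \|u\|=1\big\}.
\end{equation}
The minimum exists by compactness and is Lipschitz in $\nu\ge0$. Since $u|u|$ is $C^1$, minimisers solve the homogeneous problem with $\mu=\mu_k$. By homogeneity,
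\begin{equation}\label{Qlow}
Q_\mu(u)\ge(\mu_k-\mu)\|u\|^2\qquad\text{for all }u\in X_k .
\end{equation}

\begin{lemma}\label{lem:bounds}
For $\nu>0$ and $0<k<\sqrt2$ we have $-\nu<\mu_k<\min\{(1-k^2)^2,\,1-\nu\}$.
\end{lemma}
\begin{proof}
Clearly $\mu_k\ge-\nu$. Equality would require $u+u''=0$ and $u\ge0$, hence $u=0$. A multiple of $\cos kx$ gives the value $(1-k^2)^2$ in \eqref{muk}, but does not solve the Euler--Lagrange equation. A multiple of the positive function $1+\frac12\cos kx$ gives $\frac19(8+(1-k^2)^2)-\nu<1-\nu$.
\end{proof}

Throughout, $K=[1/\sqrt2,\sqrt2)$. The first part of the next lemma proves, for sign-changing profiles, the conjecture at the end of \cite[\S3.3]{MR26}.

\begin{lemma}\label{lem:gap}
Let $\nu>0$ and let $U$ be a sign-changing periodic solution of the homogeneous problem.
\begin{itemize}
\item[(i)] For any period, $\mu\in(-\nu,1-\nu)\cup(1+\nu,\infty)$.
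\item[(ii)] If $k\in K$ and $U\in X_k$ changes sign exactly twice per period $2\pi/k$, then $\mu<1-\nu$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Testing with $U$ gives $\mu>-\nu$ as in Lemma~\ref{lem:bounds}. Averaging the equation gives
\[
(\mu-1+\nu)\av{U^+}=(\mu-1-\nu)\av{U^-},
\]
so the two coefficients have the same sign.

(ii) Suppose that $\mu>1+\nu$. Then $U''''+2U''=(\mu-1)U+\nu|U|$ has the sign of $U$. Let $L=\pi/k$, and translate so that $U\ge0$ for $|x|\le x_0$ and $U\le0$ for $x_0\le|x|\le L$. Let $\phi$ be the even $2L$-periodic function with
\[
\phi(x_0)=0,\qquad \phi'(x)=\cos(L/\sqrt2)-\cos\big(\sqrt2(x-L/2)\big)\quad\text{on }[0,L].
\]
Since $L/\sqrt2\in(\pi/2,\pi]$, we have $c:=-\cos(L/\sqrt2)>0$ and $\phi'<0$ on $(0,L)$. Thus $\phi$ has the sign of $U$. Moreover $\phi\in C^2$, and $\phi'''+2\phi'=-2c\,\mathrm{sgn}(x)$ on $(-L,L)$. Integration by parts yields the contradiction
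\[
0<\int_{-L}^L(U''''+2U'')\phi\,dx=-4c\,\big(U(0)-U(L)\big)\le0.\qedhere
\]
\end{proof}

\section{Sign changing roll solutions}

\subsection{Rolls of fixed period at $\alpha=1$}\label{sec:fixed}

Let $k\in K$, and let $Y\subset X_k$ be the $L^2$-orthogonal complement of $\cos kx$ and $\sin kx$. Since $(1-n^2k^2)^2\ge1$ for $n=0$ and $n\ge2$, we have $\|w+w''\|\ge\|w\|$ on $Y$, and $\|w+w''\|$ is equivalent to the $H^2$-norm there. We write
\begin{equation}\label{convex}
Q_\mu(U)=\av{(U+U'')^2-(\mu+\nu)U^2}+2\nu\av{(U^-)^2}.
\end{equation}
This shows that for $\mu<1-\nu$ the functional $Q_\mu$ is positive definite on $Y$ and uniformly convex on $\cos kx+Y$. In particular, \eqref{scaled} has no non-zero solution in $Y$. After translating and rescaling, every non-zero solution in $X_k$ therefore lies in $\cos kx+Y$.

The following lemma treats the nonlinear and the homogeneous problem together.

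\begin{lemma}\label{lem:unique}
Let $k\in K$, $\nu\ge0$ and $\mu<1-\nu$. At most one pair $(s,U)\in[0,\infty)\times(\cos kx+Y)$ solves \eqref{scaled}.
\end{lemma}
\begin{proof}
Let $(s_1,U_1)$ and $(s_2,U_2)$ be distinct solutions. Then $U_1\ne U_2$. Put $y_i=\av{U_i^4}^{1/4}$. By \eqref{scaled}, $Q_\mu(U_i)=-s_iy_i^4$ and $DQ_\mu(U_i)w=-2s_i\av{U_i^3w}$. Strict convexity gives
\[
-s_1y_1^4>-s_2y_2^4-2s_2\av{U_2^3(U_1-U_2)} .
\]
By H\"older's inequality, and then by exchanging the indices,
\[
s_1y_1^4+s_2y_2^4<2s_2y_2^3y_1,\qquad s_1y_1^4+s_2y_2^4<2s_1y_1^3y_2 .
\]
The product of these inequalities is $(s_1y_1^4-s_2y_2^4)^2<0$, which is impossible.
\end{proof}

\begin{theorem}\label{thm:rolls}
Let $\alpha=1$, $\nu>0$ and $k\in K$, and consider \eqref{SH} on $X_k$.
\begin{itemize}
\item[(i)] For $\mu\le\mu_k$ every solution tends to zero in $L^2$.
\item[(ii)] Among $\mu<1-\nu$, the homogeneous problem has a non-zero solution only for $\mu=\mu_k$. Up to translation it has exactly one solution $V_k$ with $\|V_k\|=1$, and $V_k$ is even.
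\item[(iii)] For $\mu_k<\mu<1-\nu$ there is, up to translation, exactly one non-zero steady state $u_\mu$. It is even, minimises $E$ and depends continuously on $\mu$. The set of its translates attracts every solution of negative energy. As $\mu\searrow\mu_k$,
\begin{equation}\label{amp}
u_\mu=\sqrt{\frac{\mu-\mu_k}{\av{V_k^4}}}\;\big(V_k+o(1)\big)\quad\text{in }C^4 .
\end{equation}
\item[(iv)] If $k\ge1$, then $V_k$ and $u_\mu$ have exactly two critical points and two zeros per period, all non-degenerate. Moreover, $\mu_k$ is the only $\mu\in\R$ for which the homogeneous problem has a solution in $X_k$ with exactly two sign changes per period.
\end{itemize}
In particular, $\mu^*(\nu)=\mu_1(\nu)$ is unique and negative, and the bifurcation is supercritical.
\end{theorem}

\begin{proof}
Part (i) follows from \eqref{Qlow}, since
\[
\tfrac12\tfrac{d}{dt}\|u\|^2=-Q_\mu(u)-\av{u^4}\le(\mu-\mu_k)\|u\|^2-\|u\|^4 .
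\]

For the remaining parts we allow $\nu=0$ and work on the connected set
\[
\mathcal P=\{(\nu,\mu):\ \nu\ge0,\ \mu_k(\nu)\le\mu<1-\nu\}.
\]
At $\mu=\mu_k$, a minimiser of \eqref{muk} gives a solution of \eqref{scaled} with $s=0$. For $\mu>\mu_k$, small multiples of it have negative energy, so a minimiser of $E$ gives a solution with $s>0$. By Lemma~\ref{lem:unique} there is exactly one pair $(s,U)$ at each point of $\mathcal P$, and $U$ is even by uniqueness. Together with \eqref{Qlow}, this proves (ii) and the uniqueness in (iii).

From $Q_\mu(U)=-s\av{U^4}\le0$ and \eqref{convex}, $U$ is bounded in $H^2$, locally uniformly on $\mathcal P$. Since $\av{U^4}\ge\|U\|^4\ge\frac14$, so is $s$. By the equation the pairs are locally precompact in $\R\times C^4$, and by uniqueness they depend continuously on $(\nu,\mu)$. The attraction property is LaSalle's invariance principle for the gradient flow \cite[\S4.3]{Hen81}.

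To prove \eqref{amp}, write $u_\mu=\sqrt S\,V$ with $\|V\|=1$, so that $V\to V_k$. On the one hand, $S\av{V^4}=-Q_\mu(V)\le\mu-\mu_k$. On the other hand,
\[
-\tfrac14S^2\av{V^4}=E(u_\mu)\le\min_{a>0}E(aV_k)=-\frac{(\mu-\mu_k)^2}{4\av{V_k^4}} .
\]
These two bounds give \eqref{amp}.

Now let $k\ge1$. By \eqref{virial} and Wirtinger's inequality, $\calH<0$ unless $k=1$, $s=0$ and $U=b+\cos x$ with constant $b$. In that case $\mu U+\nu|U|=b$ is constant. For $\nu>0$ this is impossible, because $-\nu<\mu_1<0$. For $\nu=0$, $U=\cos x$ has non-degenerate critical points. In all other cases $G\ge0$ and \eqref{ham} give $U''^2=2G-2\calH>0$ wherever $U'=0$.

Thus all critical points are non-degenerate throughout $\mathcal P$, and their number per period is constant. It equals two, as one sees at $\nu=s=0$. Averaging \eqref{scaled} gives $\av{G'(U)}=0$, and $G'(U)$ has the sign of $U$. Hence $U$ changes sign, and it has exactly two zeros, both simple. The last claim of (iv) follows from (ii) and Lemma~\ref{lem:gap}(ii).
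\end{proof}

\subsection{Rolls of arbitrary period and the critical wavenumber}\label{sec:crit}

We now minimise $\mu_k$ over $k$. One expects the optimal roll to have $\calH=0$, so we construct such a roll and then prove that it is optimal. For $\delta\in(0,1/\sqrt5)$ and $\eta>0$ put
\[
\beta=\sqrt{1-\delta^2},\qquad \gamma=\sqrt{1+\eta^2}.
\]
Note that $2\delta<\beta$. We seek $L_+\in(\frac{\pi}{2\beta},\frac\pi\beta)$ and $L_-\in(0,\frac\pi{2\gamma})$ with
\begin{equation}\label{match}
\begin{gathered}
\delta\tan\delta L_+=-\beta\cot\beta L_+=\eta\tanh\eta L_-=\gamma\cot\gamma L_-=:\omega,\\
2\beta^2\delta^2+2\gamma^2\eta^2=\nu .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:match}
For each $\nu>0$, \eqref{match} has a solution $(\delta,\eta,L_+,L_-)$ in these ranges.
\end{lemma}
\begin{proof}
The function $\delta\tan\delta L+\beta\cot\beta L$ is positive at $L=\pi/(2\beta)$ and tends to $-\infty$ as $L\to\pi/\beta$. At each zero its derivative is $\delta^2-\beta^2<0$. So it has a unique zero $L_+$, which is continuous in $\delta$.

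Let $\omega_+(\delta)=\delta\tan\delta L_+>0$. Then $\omega_+\to0$ as $\delta\to0$. Also $\omega_+\to\infty$ as $\delta\to1/\sqrt5$. Otherwise a limit $\vartheta\in[\pi/4,\pi/2)$ of $\delta L_+$ would satisfy $0=\tan\vartheta+2\cot2\vartheta=\cot\vartheta$.

By monotonicity, $\eta\tanh\eta L=\gamma\cot\gamma L$ has a unique root $L_-\in(0,\frac\pi{2\gamma})$. The common value $\omega_-(\eta)\in(0,\eta)$ is continuous in $\eta$.

The second line of \eqref{match} determines $\eta=\eta(\delta)>0$ on a maximal interval $(0,\delta_1)\subset(0,1/\sqrt5)$. The difference $\omega_+-\omega_-$ is negative near $\delta=0$. It is positive near $\delta_1$, where $\eta\to0$ or $\omega_+\to\infty$. Hence it has a zero.
\end{proof}

Fix such a solution and define
\begin{equation}\label{muc}
\mu_c=2\beta^2\delta^2-2\gamma^2\eta^2,\qquad L=L_++L_-,\qquad k_c=\pi/L,
\end{equation}
as well as
\[
U_+(x)=\cos\beta x\cos\delta x+\tfrac\delta\beta\sin\beta x\sin\delta x,\qquad
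U_-(x)=\cos\gamma x\cosh\eta x-\tfrac\eta\gamma\sin\gamma x\sinh\eta x .
\]
These even functions satisfy
\[
\calL U_+=4\beta^2\delta^2U_+=(\mu_c+\nu)U_+,\qquad \calL U_-=-4\gamma^2\eta^2U_-=(\mu_c-\nu)U_-,
\]
and
\[
U_+'=-\tfrac{\beta^2-\delta^2}{\beta}\sin\beta x\cos\delta x,\qquad
U_-'=-\tfrac{\gamma^2+\eta^2}{\gamma}\sin\gamma x\cosh\eta x .
\]
Thus $U_\pm'<0$ on $(0,L_\pm]$. By \eqref{match}, $U_\pm(L_\pm)=0$ and $U_\pm''/U_\pm'=\mp2\omega$ at $L_\pm$. Set
\begin{equation}\label{Uc}
U_c(x)=\begin{cases}U_+(x),&0\le x\le L_+,\\ -c\,U_-(L-x),&L_+\le x\le L,\end{cases}
\qquad c=\frac{U_+'(L_+)}{U_-'(L_-)}>0 .
\end{equation}
Then $U_c$ is $C^2$ at $L_+$. Both pieces have $\calH=0$, as one sees at $x=0$ and $x=L$ from
\[
1-\mu_c-\nu=(\beta^2-\delta^2)^2,\qquad 1-\mu_c+\nu=(\gamma^2+\eta^2)^2 .
\]
Since $U_c'(L_+)\neq0$, \eqref{ham} shows that the third derivatives match too. The even $2L$-periodic extension of $U_c$ is therefore a $C^4$-solution of the homogeneous problem with $\mu=\mu_c$ and $\calH=0$.

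\begin{proposition}\label{prop:identity}
There is a Lipschitz function $\Psi:\R^2\to\R$ such that
\begin{equation}\label{identity}
\int\big[(\phi+\phi'')^2-\mu_c\phi^2-\nu\phi|\phi|\big]\,dx=\int\big(\phi''-\Psi(\phi,\phi')\big)^2dx .
\end{equation}
Here either $\phi\in H^2(\R)$ and the integrals are over $\R$, or $\phi\in X_k$ for some $k>0$ and they are over a period. The solutions of $\phi''=\Psi(\phi,\phi')$ are exactly the functions $rU_c(\cdot+\xi)$ with $r\ge0$, $\xi\in\R$.
\end{proposition}
\begin{proof}
We first show that $U_c'^2-U_cU_c''>0$. Direct computation gives
\begin{align*}
U_+'^2-U_+U_+''&=(\beta^2-\delta^2)\big(\cos^2\delta x-\tfrac{\delta^2}{\beta^2}\sin^2\beta x\big),\\
U_-'^2-U_-U_-''&=(\gamma^2+\eta^2)\big(\cosh^2\eta x+\tfrac{\eta^2}{\gamma^2}\sin^2\gamma x\big).
\end{align*}
The second expression is positive. So is the first on $[0,L_+]$, because $2\delta<\beta$ and $0\le\sin\beta x\le2\cos(\beta x/2)\le2\cos\delta x$.

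Write $U=U_c$. The polar angle of $(U,U')$ is thus strictly monotone. The curve winds once around the origin, since $U'$ has two zeros per period. Hence $(r,\xi)\mapsto r(U(\xi),U'(\xi))$ is a diffeomorphism from $(0,\infty)\times\R/2L\mathbb Z$ onto $\R^2\setminus\{0\}$. With $p=-(U'''+2U')$, define
\[
\Psi(rU,rU')=rU'',\qquad W(rU,rU')=\tfrac12r^2\,(pU+U''U'),
\]
and let both vanish at the origin. These functions are positively homogeneous of degrees one and two. So $\Psi$ is Lipschitz and $W\in C^1(\R^2)$. The last claim of the proposition follows from uniqueness for the initial value problem.

We claim that $\nabla W(rU,rU')=(rp,rU'')$. This is evidently consistent with the derivative of $W$ in $r$. Consistency with the derivative in $\xi$ means that $p'U+U'''U'=pU'+U''^2$. Since $p'=G'(U)$ and $UG'(U)=2G(U)$, this is the relation $\calH=0$. The claim follows.

At a point where $(\phi,\phi')=r(U,U')$, we use $\calH=0$ in the form $pU'=G(U)-U'^2-\frac12U''^2$ and obtain
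\[
\tfrac{d}{dx}W(\phi,\phi')=r^2pU'+\Psi\phi''=G(\phi)-\phi'^2-\tfrac12\Psi^2+\Psi\phi'' .
\]
This also holds where $(\phi,\phi')=0$. Consequently, almost everywhere,
\[
\phi''^2-2\phi'^2+2G(\phi)=(\phi''-\Psi)^2+2\tfrac d{dx}W(\phi,\phi').
\]
The left hand side differs from the first integrand in \eqref{identity} by $2(\phi\phi')'$. Integration proves \eqref{identity}.
\end{proof}

\begin{theorem}\label{thm:crit}
Let $\alpha=1$. For every $\nu>0$ the solution of \eqref{match} is unique, and the following holds.
\begin{itemize}
\item[(i)] $\mu_k\ge\mu_c$ for all $k>0$, with equality if and only if $k_c/k$ is an integer. In that case the minimisers of \eqref{muk} are positive multiples of translates of $U_c$.
\item[(ii)] $2/\sqrt5<k_c<1$ and $-\nu<\mu_c<\mu^*<0$. In particular, Theorem~\ref{thm:rolls} applies to $k=k_c$, and the first rolls to bifurcate have wavenumber $k_c$.
\item[(iii)] As $\nu\to0$,
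\[
\mu_c=-\frac{30+\pi^2}{48}\nu^2+O(\nu^4),\qquad k_c=1-\frac{15-\pi^2}{384}\nu^2+O(\nu^4).
\]
As $\nu\to\infty$, we have $\mu_c+\nu\to16/25$ and $k_c\to2/\sqrt5$.
\end{itemize}
\end{theorem}
\begin{proof}
Part (i) is immediate from Proposition~\ref{prop:identity}, since $U_c$ has minimal period $2L$. Thus every solution of \eqref{match} gives the same value $\mu_c=\min_k\mu_k$. The numbers $\mu_c\pm\nu$ determine $\delta$ and $\eta$, and these determine $L_\pm$. This proves uniqueness.

(ii) By \eqref{virial} with $\calH=s=0$, we have $\av{U_c''^2}=\av{U_c'^2}$. As $U_c$ is not of the form $b+a\cos k_cx$, Wirtinger's inequality is strict, and so $k_c<1$. Next, \eqref{match} gives
\[
L_+=\int_{-\infty}^\omega\frac{d\tau}{\beta^2+\tau^2},\qquad L_-=\int_\omega^\infty\frac{d\tau}{\gamma^2+\tau^2}.
\]
Since $\gamma>\beta$, it follows that $L<\pi/\beta$, that is, $k_c>\beta>2/\sqrt5$. The inequalities for $\mu_c$ follow from (i) and Lemma~\ref{lem:bounds}.

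(iii) As $\nu\to0$ we have $\delta,\eta,\omega\to0$ and $L_\pm\to\pi/2$. Both triples $(\tau,\sigma,\ell)=(\omega,\delta^2,L_+)$ and $(-\omega,-\eta^2,L_-)$ solve the analytic system
\[
\tau=\sqrt\sigma\tan(\sqrt\sigma\,\ell),\qquad \ell=\frac1{\sqrt{1-\sigma}}\Big(\frac\pi2+\arctan\frac\tau{\sqrt{1-\sigma}}\Big).
\]
By the implicit function theorem, its solutions near $(0,0,\pi/2)$ are analytic in $\tau$, with
\[
\sigma=\tfrac2\pi\tau-\big(\tfrac6{\pi^2}+\tfrac13\big)\tau^2+O(\tau^3),\qquad
\ell=\tfrac\pi2+\tfrac32\tau+\big(\tfrac5{4\pi}-\tfrac\pi{12}\big)\tau^2+O(\tau^3).
\]
Now $\mu_c\pm\nu=4\sigma(1-\sigma)$ at $\tau=\pm\omega$, and $L=\ell(\omega)+\ell(-\omega)$. Taking odd and even parts gives
\[
\nu=\tfrac8\pi\omega+O(\omega^3),\qquad
\mu_c=-\big(\tfrac{40}{\pi^2}+\tfrac43\big)\omega^2+O(\omega^4),\qquad
L=\pi+\tfrac{15-\pi^2}{6\pi}\omega^2+O(\omega^4),
\]
and hence the expansions.

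As $\nu\to\infty$ we have $\eta\to\infty$ and $L_-\to0$. From $\gamma\cot\gamma L_-<\eta<\gamma$ we get $\gamma L_->\pi/4$, so that $\omega=\eta\tanh\eta L_-\to\infty$. Therefore $\beta L_+\to\pi$ and $\delta L_+\to\pi/2$. This forces $\delta^2\to1/5$, which gives both limits.
\end{proof}

The leading coefficient of $\mu_c$ agrees with that of $\mu^*$ in \cite[Theorem 3.10]{MR26}. Next we evaluate the best constant of \cite{FHN24}, which is defined for $q>1$ by
\[
\beta^*(q)=\sup_{0\ne v\in H^2(\R)}\frac{\int(2v'^2-v''^2)\,dx}{\int\big(q(v^+)^2+(v^-)^2\big)\,dx}.
\]

\begin{corollary}\label{cor:beam}
For $\nu>0$ and the solution of \eqref{match},
\[
\beta^*(q)=(\beta^2-\delta^2)^2\quad\text{at}\quad q=\Big(\frac{\gamma^2+\eta^2}{\beta^2-\delta^2}\Big)^2,
\]
and every $q>1$ arises in this way. The value $\beta^*(q)$ is the largest $b$ for which $v''''+2v''+qbv^+-bv^-=0$ has a non-zero periodic solution. For this $b$ the non-zero periodic solutions are the positive multiples of translates of $-U_c$.
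\end{corollary}
\begin{proof}
Identity \eqref{identity} with $\phi=-v$ bounds the quotient by $1-\mu_c-\nu=(\beta^2-\delta^2)^2$, on the line and for every period. Periodic equality holds exactly for the stated functions, and cutting off $-U_c$ after many periods shows sharpness on the line. For a periodic solution, testing with $v$ shows that $b$ equals the quotient. Finally, $q=(1-\mu_c+\nu)/(1-\mu_c-\nu)$ is continuous in $\nu$, with limits $1$ and $\infty$.
\end{proof}

In particular, the lower bound $\beta^*\ge9/25$ of \cite{HL23} is the exact limit as $q\to\infty$.

\subsection{The fold for $\alpha$ near $1$}\label{sec:fold}

We return to period $2\pi$ and put $\alpha=1+\eps$. With $V_1$ from Theorem~\ref{thm:rolls}, let
\[
m=\nu\av{V_1|V_1|},\qquad n=\av{V_1^4},\qquad h=\nu\av{V_1|V_1|\log|V_1|}.
\]
Here $m=\|V_1+V_1''\|^2-\mu^*>0$.

\begin{theorem}\label{thm:fold}
Fix $\nu>0$ and $\bar\mu\in(\mu^*,1-\nu)$. For all sufficiently small $\eps>0$ there is $\mu_F<\min\{0,\bar\mu\}$ such that, for $\mu\le\bar\mu$, the number of non-zero $2\pi$-periodic steady states of \eqref{SH}, up to translation, is
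\[
0\ \text{ for }\mu<\mu_F,\qquad 1\ \text{ for }\mu=\mu_F,\qquad 2\ \text{ for }\mu_F<\mu<0,\qquad 1\ \text{ for }\mu\ge0 .
\]
Where there are two, exactly one is a local minimiser of $E$. There is exactly one $\mu_M\le\bar\mu$ at which one of these states has zero energy. As $\eps\to0$,
\begin{align}
\mu_F&=\mu^*+\frac{m\eps}2\Big(1+\log\frac{2n}{m\eps}\Big)-h\eps+o(\eps),\label{muF}\\
\mu_M&=\mu_F+\frac{m\eps}2(1-\log2)+o(\eps).\label{muM}
\end{align}
The state at the fold has $\|u\|^2\sim m\eps/(2n)$, and the state of zero energy has $\|u\|^2\sim m\eps/n$.
\end{theorem}

\begin{proof}
For small $\eps$, testing with $u$ excludes non-zero steady states when $\mu<-\nu-1$. We therefore take $\mu\in[-\nu-1,\bar\mu]$. Constants do not depend on such $\mu$ or on small $\eps$.

\medskip\noindent\emph{Step 1: reduction to a scalar equation.}
There is $c_0\in(0,1)$ with $\mu+\nu\alpha|u|^\eps\le1-c_0+\frac12u^2$ for all $u\in\R$. The energy is $C^2$ on $X_1$, and for $w\in Y$,
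\begin{equation}\label{hess}
E''(u)[w,w]\ge\|w+w''\|^2-(1-c_0)\|w\|^2+\tfrac52\av{u^2w^2}\ge\av{(c_0+\tfrac52u^2)w^2}.
\end{equation}
The middle expression also controls $\|w\|_{H^2}^2$. So $E$ has a unique critical point $u_A=AU$ on $A\cos x+Y$, which is its minimiser there. It is even, it is $C^1$ in $(A,\mu)$, and $u_0=0$. Let $e(A)=E(u_A)$ and
\begin{equation}\label{f}
f(A)=\frac{e'(A)}A=\av{(U+U'')^2-\mu U^2-\nu A^\eps U|U|^\alpha+A^2U^4}.
\end{equation}
Non-zero steady states, up to translation, correspond one-to-one to zeros $A>0$ of $f$.

Since $A^2f\ge\|u_A\|^2(\frac12\|u_A\|^2-C)$, we have $f>0$ for $A\ge\bar A$, with $\bar A$ a constant. For $A\le\bar A$, uniform convexity and the bound $|E'(A\cos x)w|\le CA^\alpha\|w\|$ on $Y$ give $\|U-\cos x\|_{H^2}\le CA^\eps$. Hence $U$ is bounded in $H^2$, and $f(0+)=-\mu/2$.

Let $P$ be the projection onto $Y$, and let $B:Y\to Y^*$ be the restriction of $E''(u_A)$. Its inverse is uniformly bounded. We have
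\[
E''(u_A)u_A-E'(u_A)=AR,\qquad R=-\eps\nu A^\eps|U|^\alpha+2A^2U^3 .
\]
Differentiating $PE'(u_A)=0$ gives $A\partial_Au_A=u_A+Az$, where $z=A\partial_AU=-B^{-1}PR$. Since $E'(u_A)$ and $E''(u_A)(u_A+Az)$ annihilate $Y$,
\[
A^2e''=E''(u_A)[u_A+Az,u_A]=Ae'+A^2\av{R(U+z)} .
\]
Using also $\partial_\mu e=-\frac12\|u_A\|^2$, we obtain
\begin{equation}\label{fprime}
Af'=\av{RU}-\av{R\,B^{-1}PR},\qquad \partial_\mu f=-\av{U(U+z)} .
\end{equation}

\medskip\noindent\emph{Step 2: small and large amplitudes.}
Let $A\le1$, and compare $u_A$ with $A(\cos x+b)$, $0\le b\le1$. The mean of $(\cos x+b)|\cos x+b|^\alpha$ vanishes at $b=0$, and its derivative in $b$ is bounded below by a positive constant. Therefore
\[
-\frac\mu4-\frac{\nu A^\eps}{\alpha+1}\av{U|U|^\alpha}\le\frac{e(A)}{A^2}\le-\frac\mu4+Cb^2-cA^\eps b+CA^2 .
\]
Taking for $b$ a small multiple of $A^\eps$ yields
\begin{equation}\label{skew}
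\nu A^\eps\av{U|U|^\alpha}\ge cA^{2\eps}-CA^2 .
\end{equation}
By \eqref{fprime}, $Af'\le\av{RU}\le-c\eps A^{2\eps}+CA^2$. This is negative for $A^2\le\eps/C_0$ if $C_0$ is large, because $(\eps/C_0)^\eps\to1$.

For $A\le\bar A$, we use \eqref{hess} and $R^2\le\frac92A^4U^6+C\eps^2$ to get
\[
\av{R\,B^{-1}PR}\le\Big\langle\frac{R^2}{c_0+\frac52A^2U^2}\Big\rangle\le\tfrac95A^2\av{U^4}+C\eps^2 .
\]
Thus $Af'\ge\frac15A^2\av{U^4}-C\eps$, which is positive for $A^2\ge C_0\eps$ if $C_0$ is large.

At a steady state, subtracting $\frac12E'(u_A)u_A=0$ from $e$ gives
\begin{equation}\label{ess}
\frac{e(A)}{A^2}=\frac{\eps}{2(2+\eps)}\,\nu A^\eps\av{U|U|^\alpha}-\frac14A^2\av{U^4}.
\end{equation}
After increasing $C_0$, this is positive for $A^2\le\eps/C_0$ by \eqref{skew}, and negative for $A^2\ge C_0\eps$.

\medskip\noindent\emph{Step 3: intermediate amplitudes.}
We call $\tau=A^2/\eps\in[1/C_0,C_0]$ the window, and put $d=\eps|\log\eps|$. Let $U^\mu$ minimise $Q_\mu$ on $\cos x+Y$, and let $j(\mu)=Q_\mu(U^\mu)$. Then $j(\mu^*)=0$, the function $U^*=U^{\mu^*}$ is a positive multiple of $V_1$, and $j(\mu)+\mu/2$ is non-increasing.

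In the window, the equations for $U$ and $U^\mu$ differ by terms that are uniformly $O(d)$. Uniform convexity gives $\|U-U^\mu\|_{H^2}=O(d)$ and $f=j(\mu)+O(d)$. So there is $C_1$ such that $f$ has the sign of $\mu^*-\mu$ throughout the window if $|\mu-\mu^*|\ge C_1d$.

Now let $|\mu-\mu^*|\le C_1d$. Then
\begin{equation}\label{close}
\|U-U^*\|_{H^2}=O(d).
\end{equation}
In the window $R=O(\eps)$, so that $z=O(\eps)$ in $H^2$ and $\partial_\mu f<0$. With $\hat R=R/\eps$,
\begin{equation}\label{window}
\frac{Af'}\eps=-\nu A^\eps\av{U|U|^\alpha}+2\tau\av{U^4}-\eps\av{\hat R\,B^{-1}P\hat R}.
\end{equation}
We claim that this is strictly increasing in $\tau$. Both $A^\eps$ and $U\in H^2$ have Lipschitz constants $O(\eps)$ in $\tau$, and $\hat R$ is bounded and uniformly Lipschitz. It thus suffices to show that $B$ is uniformly Lipschitz in $\tau$.

The only term of $B$ in question is multiplication by $\Theta(U)$, where $\Theta(y)=\mathrm{sgn}(y)|y|^\eps$ is increasing. If $\|U-\tilde U\|_\infty=a$ is small, then
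\[
\av{|\Theta(U)-\Theta(\tilde U)|}\le\av{\Theta(U+a)-\Theta(U-a)}\le Ca .
\]
Indeed, $\Theta$ is uniformly Lipschitz away from zero. Near the two zeros of $U$ we have $|U'|\ge c$, by \eqref{close} and Theorem~\ref{thm:rolls}(iv). There we substitute $y=U(x)$ and use that $\Theta$ is uniformly bounded. Since $Y\subset L^\infty$, this $L^1$-bound controls $B$. The difference quotients of \eqref{window} are therefore at least $2\av{U^4}-O(\eps)>0$, which proves the claim.

\medskip\noindent\emph{Step 4: counting.}
For $|\mu-\mu^*|\le C_1d$, Steps 2 and 3 show that $f'$ changes sign exactly once on $(0,\bar A]$, from negative to positive, and does so in the window. The minimum of $f$ is continuous and strictly decreasing in $\mu$. It is positive at $\mu^*-C_1d$ and negative at $\mu^*+C_1d$, so it vanishes at a unique $\mu_F$.

For the other values of $\mu$, the function $f$ decreases before the window, has the sign of $\mu^*-\mu$ in it, and increases after it. As $f(0+)=-\mu/2$ and $f(\bar A)>0$, the stated count follows.

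For $\mu>\mu_F$, the largest zero is a non-degenerate minimum of $e$, and so gives a local minimiser of $E$. The smaller zero, if present, is a maximum of $e$ with $e>0$. Along the larger zero, $e$ has $\mu$-derivative $-\frac12\|u_A\|^2<0$. It is positive at $\mu_F$, and it is negative at $\mu^*+C_1d$ by \eqref{ess}. This gives a unique $\mu_M$, and by \eqref{ess} the corresponding state lies in the window.

\medskip\noindent\emph{Step 5: expansions.}
Consider a steady state in the window, and let $S=\|u_A\|^2$. The equation $f=0$ reads
\[
(\mu-\mu^*)\|U\|^2=Q_{\mu^*}(U)-\nu\av{U|U|(|AU|^\eps-1)}+A^2\av{U^4}.
\]
The functional $Q_{\mu^*}$ has a Lipschitz derivative and attains its minimum $0$ at $U^*$. Hence $Q_{\mu^*}(U)=O(d^2)$ by \eqref{close}. Expanding $|AU|^\eps$ and using \eqref{close} again,
\[
\mu=\mu^*-\tfrac12m\eps\log S-h\eps+nS+O(d^2).
\]
At the fold, \eqref{window} vanishes, so $S\sim m\eps/(2n)$. At the Maxwell point, \eqref{ess} vanishes, so $S\sim m\eps/n$. Substitution gives \eqref{muF} and \eqref{muM}.
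\end{proof}

\section{Localised states}\label{sec:loc}

We now consider \eqref{SH} on the real line, with bounded continuous data. To apply \eqref{identity} we use slowly varying weights, as is customary in this setting \cite{CE90}. Let $\chi(x)=\mathrm{sech}(\theta(x-y))$ with $y\in\R$.

\begin{lemma}\label{lem:weight}
There are $C,\theta_0>0$, depending only on $\nu$, such that
\[
\int\chi^2u\,(\calL u-\lambda|u|)\,dx\ge(\mu_c-C\theta^2)\int\chi^2u^2\,dx
\]
for all $u\in C^4_b(\R)$, $0\le\lambda\le\nu$ and $0<\theta\le\theta_0$. Here $\mu_c=\mu_c(\nu)$.
\end{lemma}
\begin{proof}
Put $v=\chi u$ and $\zeta=\chi'/\chi$, so that $|\zeta|\le\theta$ and $|\zeta'|\le\theta^2$. Then
\begin{align*}
\int\chi^2u\,\calL u&=\int(1+\partial_x^2)(\chi v)\;(1+\partial_x^2)(v/\chi)\\
&=\int(v+v''+\zeta^2v)^2-(2\zeta v'+\zeta'v)^2\ \ge\int(v+v'')^2-C\theta^2\|v\|_{H^2}^2 .
\end{align*}
The quantity $J=\int(v+v'')^2-\lambda v|v|-\mu_cv^2$ is non-negative for $\lambda=\nu$ by \eqref{identity}, and for $\lambda=0$ since $\mu_c<0$. So it is non-negative for all $\lambda\in[0,\nu]$. Moreover $\|v\|_{H^2}^2\le C(J+\int v^2)$. For small $\theta$ the term $C\theta^2J$ is absorbed by $J$, and the claim follows.
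\end{proof}

\begin{theorem}\label{thm:line}
Let $\alpha=1$ and $\nu>0$.
\begin{itemize}
\item[(i)] For $\mu\le\mu_c$, every global solution that is bounded on bounded time intervals satisfies
\[
\sup_{y}\int_y^{y+1}u(x,t)^2\,dx\le Ct^{-1/2}\qquad\text{for }t\ge\theta_0^{-2},
\]
where $C$ depends only on $\nu$. In particular, zero is the only bounded steady state.
\item[(ii)] For $\mu>\mu_c$, every bounded steady state that tends to zero as $x\to\infty$ or as $x\to-\infty$ is Lyapunov unstable in the supremum norm. This includes the zero state.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Let $N=\int\chi^2u^2/\int\chi^2$. Lemma~\ref{lem:weight} and Jensen's inequality give $\frac12N'\le C\theta^2N-N^2$. Hence $N(t)\le\max\{2C\theta^2,1/t\}$. Since $\int\chi^2=2/\theta$, the choice $\theta=t^{-1/2}$ proves the estimate.

(ii) We begin with the zero state. Consider the periodic solution with data $aU_c$, and now let $N=\|u\|^2$ and $\kappa=(\mu-\mu_c)/4$. For small $a>0$ we have $E/N\le-\kappa$ at $t=0$. The energy stays negative, which implies $\|u\|_{H^2}^2\le CN$ and hence $\av{u^4}\le C_2N^2$. Furthermore,
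\[
\tfrac12N'=-2E-\tfrac12\av{u^4},\qquad E'=-\|\partial_tu\|^2\le-\frac{N'^2}{4N}.
\]
As long as $N'>0$, it follows that
\[
\Big(\frac EN\Big)'\le-\frac{N'}{N^2}\Big(\frac{N'}4+E\Big)=\frac{N'\av{u^4}}{4N^2}\le\frac{C_2}4N' .
\]
So $E/N\le-\kappa+C_2N/4$, and therefore $\frac12N'\ge N(2\kappa-C_2N)$. Thus $N$ grows until it reaches $\kappa/C_2$, however small $a$ is.

Now suppose that $u_s$ is a stable steady state with $u_s(x)\to0$ as $x\to\infty$. The other case follows by reflection. Choose $\rho>0$ with $\rho^2<\kappa/C_2$. For small $a$, the solution $u$ with data $u_s+aU_c$ satisfies $|u-u_s|\le\rho$ for all time. The translates $u(x+2jL,t)$, $j\in\mathbb N$, are uniformly bounded, and by parabolic smoothing a subsequence converges locally uniformly for $t>0$. By dominated convergence in Duhamel's formula, the limit is a mild solution with data $aU_c$, and it is bounded by $\rho$. Bounded mild solutions are unique, so it is the periodic solution above. This is a contradiction.
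\end{proof}

For $\alpha>1$, let $\mu_E(\alpha)$ be the infimum of all $\mu$ for which \eqref{SH} has a non-zero bounded steady state. Let $\mu_M^\infty(\alpha)$ be the infimum of all $\mu$ for which some periodic function has negative energy. This is the Maxwell point when the period is free.

\begin{proposition}\label{prop:limit}
We have $\mu_E(\alpha)\le\mu_M^\infty(\alpha)$, and both tend to $\mu_c$ as $\alpha\searrow1$.
\end{proposition}
\begin{proof}
The inequality follows by minimising $E$ at fixed period. For $\mu>\mu_c$, a small multiple of $U_c$ has negative energy at $\alpha=1$, and hence for $\alpha$ near $1$. So $\limsup\mu_M^\infty\le\mu_c$.

Suppose that $u_j\neq0$ are bounded steady states for $\alpha_j\searrow1$ and parameters $\mu^{(j)}\le\mu_c-\rho$, with $\rho>0$. Lemma~\ref{lem:weight} with $\lambda=0$ and $\theta=\theta_0$ gives
\[
\tfrac12\int\chi^2u_j^4\le(\mu^{(j)}+C)\int\chi^2u_j^2 .
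\]
So $\mu^{(j)}$ is bounded below, and $\int\chi^2u_j^4$ is bounded uniformly in $j$ and $y$. By the spatial ODE, $M_j=\|u_j\|_\infty$ is bounded.

Translate so that $|u_j(0)|\ge M_j/2$. A subsequence of $u_j/M_j$ converges locally in $C^4$ to a bounded solution $U\ne0$ of
\[
\calL U=\mu U+\lambda|U|-sU^3 .
\]
Here $\mu\le\mu_c-\rho$, $s\ge0$ and $\lambda=\lim\nu M_j^{\alpha_j-1}\in[0,\nu]$. This contradicts Lemma~\ref{lem:weight} when $C\theta^2<\rho$.
\end{proof}

\section{Discussion}

At $\alpha=1$ the onset of patterns in \eqref{SH} is now determined for all $\nu>0$. Although there is no linearisation, there is a neutral curve $k\mapsto\mu_k$ with an explicit minimum $\mu_c$, and the rolls emerging there are supercritical. The Fourier symbol predicts the critical wavenumber only in the limit $\nu\to0$.

For $\alpha\searrow1$ two limit points must be distinguished. The fold and the Maxwell point of the $2\pi$-periodic rolls tend to $\mu^*$, in agreement with the computations of \cite{MR26}. The Maxwell point with free period, which is the one relevant to fronts on the line, tends to the strictly smaller value $\mu_c$.

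Several questions remain. We have not proved that snaking occurs for $\alpha>1$, and Theorem~\ref{thm:line} does not exclude unstable localised states at $\alpha=1$ for $\mu>\mu_c$. The uniqueness of the fold is established only for $\alpha$ near $1$ and in the range of $\mu$ of Theorem~\ref{thm:fold}. Finally, our stability statements for rolls concern perturbations of the same period, and the side-band stability at $\alpha=1$ is open.

\end{document}
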